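# Shellability and $e$-positivity for the multibracketed Lie algebra of an arbitrary graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** González D'León proved that the multiweighted partition poset is EL-shellable, that its cohomology gives the multilinear part of the free Lie algebra with compatible brackets, and that the resulting dimensions form an $e$-positive symmetric function. González D'León and Wachs recently extended shellability and $e$-positivity from complete graphs to chordal graphs, and conjectured $e$-positivity for all graphs. We prove all three statements for every graph. We also prove an $e$-positive deletion–contraction inequality and sharp bounds on every $e$-coefficient. Finally, we disprove two conjectured strengthenings and prove a conjecture on comb bases.

## 1. Introduction

### Known results

A *weighted partition* of $[n]$ with $k$ colours is a set partition in which each block $B$ carries a weight $\nu_B\in\mathbb N^k$ with coordinate sum $|B|-1$. Put $\alpha\le\beta$ if every block $C$ of $\beta$ is a union of blocks of $\alpha$ whose weights sum to at most $\nu_C$, coordinatewise. This defines a poset $\Pi_n^k$ with minimum $\hat0$ and maximal elements $[n]^\nu$.

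Consider the free Lie algebra on $[n]$, over a field, with $k$ compatible brackets. Compatible means that every linear combination of the brackets is a Lie bracket. Let $\mathrm{Lie}(\nu)$ be the span of the multilinear monomials that use the $c$-th bracket $\nu(c)$ times. Extending the case $k=2$ treated in [GW1], González D'León [GD, Theorems 1.3, 1.4, 1.6] proved:

- $\Pi_n^k\cup\{\hat1\}$ is EL-shellable;
- $\mathrm{Lie}(\nu)\cong\widetilde H^{n-3}((\hat0,[n]^\nu))\otimes\mathrm{sgn}$;
- $\sum_\nu\dim\mathrm{Lie}(\nu)\,x^\nu$ is $e$-positive, that is, a nonnegative combination of elementary symmetric functions $e_\lambda$.

For a simple graph $G$ on $[n]$, the *multiweighted bond poset* $\Pi_G^k$ is the induced subposet of $\Pi_n^k$ on the weighted partitions whose blocks are connected in $G$. Let $w(\alpha)$ be the sum of the weights of $\alpha$, and let $\mu$ be the Möbius function of $\Pi_G^k$. Write

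$$
\Psi_G=\sum_{\alpha\in\Pi_G^k}\mu(\hat0,\alpha)\,x^{w(\alpha)}=\sum_{d\ge0}(-1)^df_d(G), \tag{1}
$$

with $f_d(G)$ homogeneous of degree $d$. Letting $k\to\infty$, we regard these as symmetric functions. At $x=(1,0,0,\dots)$, the $f_d(G)$ become the unsigned coefficients of the chromatic polynomial. The top component of $\Psi_G$ is the *Möbius symmetric function* $M_G$.

The best previous result is due to González D'León and Wachs [GW2]. For **chordal** graphs they construct an EL-labeling. They deduce that, up to sign, $M_G$ is $e$-positive and $M_G(1,t,0,\dots)$ is $\gamma$-positive. They conjecture that this $e$-positivity holds for all graphs.

They also conjecture that their analogue of the chromatic polynomial is always alternating $e$-positive and Schur-log-concave. In the notation (1), we take these to mean that every $f_d$ is $e$-positive and that every $f_d^2-f_{d-1}f_{d+1}$ is Schur-positive. The latter would generalize Huh's theorem [H].

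### New results

For connected $G$, let $\mathrm{Lie}_G(\nu)$ be the quotient of $\mathrm{Lie}(\nu)$ by all monomials containing a sub-bracket $[u,u']_c$ such that no edge joins a letter of $u$ to a letter of $u'$. Thus $\mathrm{Lie}_{K_n}(\nu)=\mathrm{Lie}(\nu)$.

A *$G$-forest* is a forest of rooted nonplanar binary trees with leaf set $[n]$, in which the leaves below each node form a connected set in $G$. Section 4 defines an explicit partition $\lambda(F)$ for each such forest $F$, and a class of *good* colourings of its internal nodes.

**Theorem 1.** *Let $G$ be any graph on $[n]$.*

*(a) Every closed interval of $\Pi_G^k$ is EL-shellable. If $G$ is connected, so is $\Pi_G^k\cup\{\hat1\}$.*

*(b) For every $d$,*
$$f_d(G)=\sum_F e_{\lambda(F)},$$
*where $F$ runs over the $G$-forests with $d$ internal nodes.*

*(c) If $G$ is connected and $n\ge2$, there is an isomorphism of $\mathrm{Aut}(G)$-modules*
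$$\mathrm{Lie}_G(\nu)\cong\widetilde H^{n-3}((\hat0,[n]^\nu))\otimes\mathrm{sgn},$$
*where the interval is taken in $\Pi^k_G$. The $G$-trees with a good colouring of content $\nu$ give a basis.*

Part (b) proves both $e$-positivity conjectures of [GW2]. It also gives $\gamma$-positivity for all graphs, because $e_\lambda(1,t)$ equals $t^j(1+t)^{d-2j}$ for $\lambda=(2^j,1^{d-2j})$ and vanishes for all other $\lambda\vdash d$.

The next theorem goes beyond the conjectured positivity. Write $f\ge_e g$ if $f-g$ is $e$-positive.

**Theorem 2.** *(a) For every edge $\varepsilon$ of any graph $G$ and every $d\ge1$,*
$$f_d(G)\ \ge_e\ f_d(G\setminus\varepsilon)+e_1\,f_{d-1}(G/\varepsilon).$$

*(b) Let $G$ be connected with $n$ vertices, and let $P_n$ be the path with $n$ vertices. For every $d$,*
$$f_d(P_n)\le_e f_d(G)\le_e f_d(K_n).$$
*In particular, for every $\lambda\vdash n-1$ the coefficient of $e_\lambda$ in $(-1)^{n-1}M_G$ is at least*
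$$\frac{(n-1)!}{(n-\ell(\lambda))!\,\prod_i m_i(\lambda)!}>0,$$
*where $m_i(\lambda)$ is the number of parts equal to $i$. The path attains this bound.*

Two conjectured strengthenings fail. In characteristic zero, expand the Frobenius characteristic, in variables $y$, as
$$\mathcal L_n=\sum_{|\nu|=n-1}\operatorname{ch}\mathrm{Lie}(\nu)\,x^\nu=\sum_{\lambda\vdash n-1}C_\lambda(y)\,e_\lambda(x).$$
Conjecture 7.14 of [GD] asserts that every $C_\lambda$ is Schur-positive.

**Theorem 3.** *(a) For the star $K_{1,m}$ with $m\ge17$, the function $f_8^2-f_7f_9$ has a negative monomial coefficient. Hence it is not Schur-positive.*

*(b) The functions $C_\lambda$ with $\lambda\vdash n-1$ are all Schur-positive if and only if $n\le4$. For $n\ge5$ and $\lambda=(2,2,1^{n-5})$,*
$$\langle C_\lambda,s_{(n-2,1,1)}\rangle=-\langle C_\lambda,s_{(n-2,2)}\rangle=(-1)^n\binom{\lfloor (n-1)/2\rfloor}{2}.$$

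Section 7 proves the other conjecture of [GD], on comb bases.

The product order on labels and the passage from ascent-free chains to coloured trees follow [GW1, GD]. The new ingredient is to label a merge by a shortest connection from the least vertex of one block to the other block, inside their union. This is modelled on Stanley's labeling of semimodular lattices by join-irreducibles [S, B]. Theorem 2(b) is an analogue of the Buchstaber–Volodin bounds for graph associahedra [BV].

## 2. Accessible building sets

We prove Theorem 1 in a wider setting, which is needed for Theorem 2(a).

Let $V$ be a set of $n$ positive integers. A *building set* on $V$ (see [PRW]) is a family $\mathcal B$ of nonempty subsets that contains all singletons and contains the union of any two intersecting members. Call $\mathcal B$ *accessible* if each $P\in\mathcal B$ with $|P|\ge2$ has an element $v\ne\min P$ with $P\setminus\{v\}\in\mathcal B$.

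The connected vertex sets of any graph $G$ form an accessible building set $\mathcal B_G$. Indeed, a spanning tree of $G[P]$ has a leaf other than $\min P$.

A total order $\prec$ on an accessible $\mathcal B$ is *admissible* if $v$ can always be chosen so that also $P\setminus\{v\}\prec P$. Any order that lists smaller sets first is admissible.

Throughout Sections 2–4, fix an accessible building set $\mathcal B$ and an admissible order $\prec$. Define $\Pi_{\mathcal B}^k$, $\Psi_{\mathcal B}$, $f_d(\mathcal B)$ and $\mathcal B$-forests as above, replacing "connected" by "belonging to $\mathcal B$".

For $A\subsetneq C$ in $\mathcal B$ with $\min A=\min C=a$, put
$$\mathcal F(A,C)=\{P\in\mathcal B:\ a\in P\subseteq C,\ P\not\subseteq A\},\qquad \kappa(A,C)=\min{}_{\prec}\,\mathcal F(A,C).$$
The family $\mathcal F(A,C)$ contains $C$, so the *key* $\kappa(A,C)$ exists. For a graph, with smaller sets listed first, the key is the vertex set of a shortest path in $G[C]$ from $a$ to $C\setminus A$.

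Suppose that $C=A\sqcup B_1\sqcup\dots\sqcup B_m$, where $m\ge1$, all these sets (including $C$) lie in $\mathcal B$, and $\min A=\min C$. An ordering $B_1,\dots,B_m$ is *feasible* if every $A_i=A\cup B_1\cup\dots\cup B_i$ lies in $\mathcal B$. Its keys are $\kappa(A_{i-1},A_i)$ for $1\le i\le m$, where $A_0=A$.

**Lemma 4.** *In this situation:*

1. *The keys of a feasible ordering are distinct, and the least of them is $\kappa(A,C)$.*
2. *There is a block $B$ among the $B_i$ with $A\cup B\in\mathcal B$ and $\kappa(A,A\cup B)=\kappa(A,C)$. Every other block $B'$ with $A\cup B'\in\mathcal B$ has $\kappa(A,A\cup B')\succ\kappa(A,C)$.*
3. *Exactly one feasible ordering has increasing keys, and it begins with $B$.*

*Proof.* (1) The family $\mathcal F(A,C)$ is the disjoint union of the families $\mathcal F(A_{i-1},A_i)$.

(2) Let $P=\kappa(A,C)$. Then $|P|\ge2$ and $\min P=a$. Choose $v\ne a$ in $P$ such that $P\setminus\{v\}$ lies in $\mathcal B$ and precedes $P$. By minimality of $P$, we have $P\setminus\{v\}\subseteq A$. Hence $P\setminus A=\{v\}$.

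Let $B$ be the block containing $v$. Since $A$ meets $P$, the set $A\cup P=A\cup\{v\}$ lies in $\mathcal B$. This set meets $B$, so $A\cup B\in\mathcal B$. Both $\mathcal F(A,A\cup B)$ and $\mathcal F(A,A\cup B')$ are subfamilies of $\mathcal F(A,C)$, and only the first contains $P$. This proves (2).

(3) By (1) and (2), a feasible ordering has increasing keys if and only if it starts with $B$ and its remaining keys increase. Apply induction on $m$, with $A\cup B$ in place of $A$. ∎

A *merge of colour $c$* replaces two blocks $A,B$ with $A\cup B\in\mathcal B$ by their union. The weight of the union is $\nu_A+\nu_B$ plus the $c$-th unit vector.

Let $\alpha<\beta$ in $\Pi^k_{\mathcal B}$. Some block $C$ of $\beta$ contains at least two blocks of $\alpha$. The *excess* of such a block is $\nu_C$ minus the sum of the weights of those blocks. It is a nonzero vector in $\mathbb N^k$. By Lemma 4(2), two of those blocks can be merged. If the colour lies in the support of the excess, the result is at most $\beta$. Therefore **the cover relations of $\Pi^k_{\mathcal B}$ are exactly the merges**, and the rank of $\alpha$ is $n$ minus its number of blocks.

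## 3. The EL-labeling

An *EL-labeling* assigns elements of a poset to the cover relations so that each closed interval has exactly one maximal chain with strictly increasing labels, and this chain lexicographically precedes all the others.

Order the triples $(a,P,c)\in V\times(\mathcal B\cup\{\infty\})\times[k]$, with $\infty$ above every member of $\mathcal B$, by
$$(a,P,c)\le(a',P',c')\iff a<a',\ \text{ or }\ \bigl(a=a',\ P\preceq P'\text{ and }c\le c'\bigr).$$
Label the colour-$c$ merge of $A$ and $B$, where $\min A<\min B$, by
$$\bigl(\min A,\ \kappa(A,A\cup B),\ c\bigr).$$
If $V\in\mathcal B$, adjoin $\hat1$ and label every cover $V^\nu\lessdot\hat1$ by $(\min V,\infty,1)$.

For $K_n$, with sets ordered by size and then lexicographically, the key is $\{\min A,\min B\}$. So in that case we recover the labeling of [GD].

**Proposition 5.** *This is an EL-labeling.*

*Proof.* We show that each nontrivial interval has a unique increasing maximal chain, and that its first label is strictly smaller than the label of every other cover of the bottom element in that interval. This suffices. If another maximal chain first leaves the increasing chain at $\gamma$, apply the statement to the part of the interval above $\gamma$.

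*Intervals $[\alpha,\beta]$ with $\beta\neq\hat1$.* Let $C_1,\dots,C_t$ be the blocks of $\beta$ that are not blocks of $\alpha$. Let their minima be $a_1<\dots<a_t$ and their excesses $\eta_1,\dots,\eta_t$. A maximal chain is a sequence of merges that builds each $C_j$ using a multiset of colours of content $\eta_j$.

Every merge inside $C_j$ has first coordinate at least $a_j$, and the last one has first coordinate $a_j$. Along an increasing chain the first coordinates weakly increase. So all its merges inside $C_j$ have first coordinate $a_j$: each attaches a block of $\alpha$ to the growing block containing $a_j$. It also follows that the chain builds $C_1,\dots,C_t$ one after another, in this order.

A chain of this form is increasing exactly when, inside each $C_j$, the keys increase and the colours weakly increase. By Lemma 4(3), there is exactly one such chain.

Let $A$ be the block of $\alpha$ containing $a_1$. The first label of the increasing chain is
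$$\bigl(a_1,\ \kappa(A,C_1),\ \min\operatorname{supp}\eta_1\bigr).$$
Any other first step either has first coordinate greater than $a_1$, or attaches a block inside $C_1$ to $A$ with a colour from $\operatorname{supp}\eta_1$. In the second case the block or the colour differs from that of the increasing chain. By Lemma 4(2), the label is strictly larger in every case.

*Intervals $[\alpha,\hat1]$.* We may assume that $\alpha$ has at least two blocks. The last label of any maximal chain is $(\min V,\infty,1)$. So every merge in an increasing chain has first coordinate $\min V$ and colour $1$. Such a chain passes through the element $V^\nu$ reached from $\alpha$ using only colour $1$. It must therefore be the increasing chain of $[\alpha,V^\nu]$ followed by $\hat1$, and this chain is indeed increasing.

Its first label is $(\min V,\kappa(A,V),1)$, where $A$ is the block of $\alpha$ containing $\min V$. By Lemma 4(2), every other first step has a strictly larger label. ∎

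This proves Theorem 1(a).

## 4. Forests, $e$-positivity and Lie bases

A chain is *ascent-free* if no label is strictly smaller than the next. We use the following theorem of Björner and Wachs [BW, Theorem 5.9]. In an EL-labeled graded interval of length $r\ge1$, the reduced cohomology of the open interval is concentrated in degree $r-2$. The ascent-free maximal chains, with endpoints removed, form a basis of it. In particular, the Möbius function is $(-1)^r$ times their number.

Identify each node of a $\mathcal B$-forest $F$ with the set of leaves below it. For an internal node $X$, let $X^-$ be the child containing $\min X$, and put $\kappa(X)=\kappa(X^-,X)$.

- The edge from $X$ to $X^-$ is a *link* if $X^-$ is internal and $\kappa(X^-)\prec\kappa(X)$.
- The links divide the internal nodes into paths, possibly single nodes. The partition $\lambda(F)$ lists the numbers of nodes of these paths.
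- A colouring $c$ of the internal nodes is *good* if $c(X^-)>c(X)$ for every link.

**Lemma 6.** *The ascent-free saturated chains of $\Pi^k_{\mathcal B}$ starting at $\hat0$ are in bijection with the $\mathcal B$-forests carrying a good colouring by $[k]$. The blocks at the top of the chain are the roots of the trees, and their weights are the colour contents of the trees.*

*Proof.* A saturated chain from $\hat0$ is the same thing as a coloured $\mathcal B$-forest together with a listing of its internal nodes in which children precede parents. The node $X$ contributes the label $(\min X,\kappa(X),c(X))$.

In an ascent-free chain, $\min X$ must weakly decrease. Nodes with the same minimum are nested. So each forest has exactly one listing with this property: by decreasing minimum, with ties broken by increasing size.

In that listing, consecutive nodes with different minima give no ascent. The consecutive pairs with equal minima are exactly the pairs $X^-,X$ with $X^-$ internal. Their keys differ by Lemma 4(1). Such a pair is therefore an ascent exactly when it is a link and $c(X^-)\le c(X)$. ∎

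**Proof of Theorem 1(b).** By Lemma 6, $f_d(\mathcal B)$ is the generating function, by colour content, of the $\mathcal B$-forests with $d$ internal nodes and a good colouring. The paths of links are coloured independently, and a path with $r$ nodes contributes $e_r$. Hence
$$f_d(\mathcal B)=\sum_F e_{\lambda(F)}, \tag{2}$$
summed over the $\mathcal B$-forests with $d$ internal nodes. ∎

*Example.* Take the cycle with edges $12,23,34,14$, which is the smallest nonchordal graph. Order sets by size and then lexicographically. There are ten trees.

| $\lambda$ | trees |
|---|---|
| $(3)$ | $((12)4)3$ |
| $(2,1)$ | $((12)3)4,\ ((14)2)3,\ ((14)3)2,\ (12)(34),\ (1(23))4,\ 1((23)4)$ |
| $(1,1,1)$ | $(14)(23),\ (1(34))2,\ 1(2(34))$ |

So $f_3=e_3+6e_2e_1+3e_1^3$.

**Proof of Theorem 1(c).** Let $V=[n]\in\mathcal B$. Define $\mathrm{Lie}_{\mathcal B}(\nu)$ as the quotient of $\mathrm{Lie}(\nu)$ by the monomials whose trees are not $\mathcal B$-trees. For $\mathcal B_G$ this is $\mathrm{Lie}_G(\nu)$. Indeed, a node with no edge of $G$ between its two children is disconnected, and every minimal disconnected node is of this kind.

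Let $\Delta'\subseteq\Delta$ be the order complexes of $(\hat0,[n]^\nu)$ in $\Pi^k_{\mathcal B}$ and in $\Pi_n^k$. Both have dimension $n-3$. Restriction of cochains is surjective and commutes with the coboundary. So $\widetilde H^{n-3}(\Delta')$ is the quotient of $\widetilde H^{n-3}(\Delta)$ by the classes of the maximal chains that do not lie in $\Delta'$.

By [GD, Lemma 2.4 and Theorem 2.6], there is an $\mathfrak S_n$-isomorphism $\mathrm{Lie}(\nu)\to\widetilde H^{n-3}(\Delta)\otimes\mathrm{sgn}$. It sends the monomial of a coloured tree to plus or minus the class of any maximal chain with that tree.

A maximal chain lies in $\Delta'$ exactly when its tree is a $\mathcal B$-tree. So the isomorphism descends to an isomorphism of the two quotients, equivariant under all permutations preserving $\mathcal B$. The basis statement follows from Lemma 6 and the theorem of Björner and Wachs. ∎

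## 5. Inequalities

The left side of (2) does not depend on $\prec$. We may therefore choose the order to suit the problem.

**Proposition 7.** *If $\mathcal B\subseteq\mathcal B'$ are accessible building sets on $V$, then $f_d(\mathcal B)\le_e f_d(\mathcal B')$ for every $d$.*

*Proof.* List the members of $\mathcal B$ by increasing size, and then the members of $\mathcal B'\setminus\mathcal B$ by increasing size. This order is admissible for $\mathcal B'$, and its restriction is admissible for $\mathcal B$.

Let $A\subsetneq C$ in $\mathcal B$ have the same minimum. The family $\mathcal F(A,C)$ computed in $\mathcal B'$ contains $C\in\mathcal B$, so its least member lies in $\mathcal B$. Thus $\kappa(A,C)$ is the same in both building sets. Each $\mathcal B$-forest is therefore a $\mathcal B'$-forest with the same partition $\lambda(F)$. Now apply (2). ∎

We also need a signed formula for $\Psi_{\mathcal B}$, valid for any building set. For $C\in\mathcal B$, put $M_C=\sum_\nu\mu(\hat0,C^\nu)x^\nu$, computed in the restriction of $\mathcal B$ to $C$. If $|C|\ge2$, multiply the identity $\sum_{\alpha\le C^\nu}\mu(\hat0,\alpha)=0$ by $x^\nu$ and sum over $\nu$.

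For $\alpha$ with $m$ blocks, the sum of $x^\nu$ over $C^\nu\ge\alpha$ is $x^{w(\alpha)}h_{m-1}$, where $h_i$ is the complete symmetric function. The interval $[\hat0,\alpha]$ is a product over the blocks of $\alpha$. Hence, as for graphs in [GW2],
$$M_C=-\sum_\pi h_{|\pi|-1}\prod_{B\in\pi}M_B,$$
where $\pi$ runs over the partitions of $C$ into at least two members of $\mathcal B$. Iterating gives
$$\Psi_{\mathcal B}=\sum_N\ \prod_{X\text{ internal in }N}\bigl(-h_{\deg X-1}\bigr). \tag{3}$$
Here $N$ runs over the rooted forests with leaf set $V$ and all nodes in $\mathcal B$, in which each internal node $X$ has $\deg X\ge2$ children.

**Proof of Theorem 2(a).** Since $\Psi_G$ does not depend on the vertex labels, assume $\varepsilon=\{n-1,n\}$. Put $\mathcal B^\circ=\mathcal B_G\setminus\{\varepsilon\}$.

This is a building set, because two intersecting sets with union $\varepsilon$ cannot both be singletons. It is also accessible: if $|P|\ge3$ and $v\ne\min P$, then $P\setminus\{v\}$ contains $\min P\le n-2$, so it is not $\varepsilon$.

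In (3) for $\mathcal B_G$, the forests without the node $\varepsilon$ contribute $\Psi_{\mathcal B^\circ}$. In the other forests, the node $\varepsilon$ contributes the factor $-h_1=-e_1$. Collapsing it to a leaf gives a bijection with the forests in (3) for $G/\varepsilon$. Thus $\Psi_G=\Psi_{\mathcal B^\circ}-e_1\Psi_{G/\varepsilon}$, that is,
$$f_d(G)=f_d(\mathcal B^\circ)+e_1f_{d-1}(G/\varepsilon).$$
Since $\mathcal B_{G\setminus\varepsilon}\subseteq\mathcal B^\circ$, Proposition 7 finishes the proof. ∎

**Proof of Theorem 2(b).** The upper bound follows from Proposition 7.

For the lower bound, let $g_j(G)=f_{n-j}(G)$ be the sum (2) over forests with $j$ trees. We use induction on $n$, the case $n=1$ being trivial. Label $G$ so that $H=G-1$ is connected. Use an order listing smaller sets first, and restrict it to $\mathcal B_H$.

Take a $G$-forest $F$ with $j\ge1$ trees. Delete the leaf $1$ and the $s\ge0$ internal nodes containing it. This gives a bijection with the following data:

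- an $H$-forest $F'$ with $j-1+s$ trees;
- a sequence $B_1,\dots,B_s$ of distinct roots of $F'$ such that each $\{1\}\cup B_1\cup\dots\cup B_i$ is connected.

Links join only nodes with the same minimum, and the keys of the remaining nodes are unchanged. So $e_{\lambda(F)}$ is $e_{\lambda(F')}$ times a product of elementary symmetric functions coming from the deleted nodes.

Given $F'$, apply Lemma 4(3) to its roots, with $A=\{1\}$ and $C=[n]$. The first $s$ blocks of the increasing ordering form an allowed sequence, and its factor is $e_s$. Therefore
$$g_j(G)\ \ge_e\ \sum_{s\ge0}e_s\,g_{j-1+s}(H). \tag{4}$$
If $G$ is a path with endpoint $1$, this is the only allowed sequence, and (4) is an equality. By induction $g_i(H)\ge_e g_i(P_{n-1})$ for all $i$, so $g_j(G)\ge_e g_j(P_n)$.

Finally, put $Y=\sum_{n\ge1}g_1(P_n)z^n$. The connected sets of a path are intervals, so $g_s(P_{n-1})=[z^{n-1}]Y^s$. Equality in (4) gives $Y=z\sum_se_sY^s$. Lagrange inversion yields
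$$f_{n-1}(P_n)=\frac1n[z^{n-1}]\Bigl(\sum_{s\ge0} e_sz^s\Bigr)^n,$$
whose coefficients are the numbers stated. ∎

*Remark.* Accessibility cannot simply be dropped. For the building set on $[5]$ whose nonsingleton members are $12,34,1234,12345$, formula (3) gives
$$f_4=h_1^4-3h_2h_1^2+3h_3h_1-h_4=e_4+e_3e_1-e_2^2.$$

## 6. Proof of Theorem 3

**(a)** Give the centre of the star the label $1$. A forest with $d$ internal nodes is an ordered choice of $d$ leaves to attach to the centre. With sets ordered by size and then lexicographically, its links are the ascents of this sequence. Hence
$$f_d(K_{1,m})=\binom md\sum_{\sigma\in\mathfrak S_d}e_{\text{lengths of the increasing runs of }\sigma}.$$
One permutation has no ascent, and $2^d-d-1$ have exactly one. So
$$f_d(K_{1,m})(1,t,0,\dots)=\binom md\bigl(1+(2^d-1)t+O(t^2)\bigr).$$
The coefficient of $x_1^{15}x_2$ in $f_8^2-f_7f_9$ is therefore
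$$510\binom m8^2-638\binom m7\binom m9=\binom m8^2\Bigl(510-638\cdot\frac89\cdot\frac{m-8}{m-7}\Bigr).$$
For $m\ge17$, the last factor is at most $510-638\cdot\frac45=-\frac25$. ∎

**(b)** Put $\mathcal L=\sum_{n\ge1}\mathcal L_n$. Theorem 1.8 of [GD] states that $-\mathcal L$ is the plethystic inverse of $-\sum_{m\ge1} h_{m-1}(x)h_m(y)$. Equivalently,
$$\sum_{m\ge1}(-1)^{m-1}h_{m-1}(x)\,e_m[\mathcal L]=p_1(y), \tag{5}$$
where $p_r[\,\cdot\,]$ raises all variables $x_i$ and $y_i$ to the $r$-th power. Below, $e_i$ and $h_i$ without brackets are functions of $x$.

Equation (5) determines $\mathcal L$ degree by degree. With Schur functions in $y$, the first terms are
$$\mathcal L_1=s_1,\qquad \mathcal L_2=e_1s_{11},\qquad \mathcal L_3=e_1^2s_{21}+e_2s_{111},$$
$$\mathcal L_4=e_1^3(s_{31}+s_{211})+e_2e_1(2s_{22}+s_{211}+s_{1111})+e_3s_{1111}.$$
This gives positivity for $n\le4$.

Now set $y=(z,b_1,b_2,\dots)$. At $b=0$ the solution of (5) is $z$, since $e_m[z]=0$ for $m\ge2$. Write $\mathcal L=z+Z$ and $Z=Z_1+Z_2+\cdots$, with $Z_i$ of degree $i$ in $b$. Since $e_m[z+Z]=e_m[Z]+ze_{m-1}[Z]$, equation (5) becomes
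$$\sum_{m\ge1}(-1)^{m-1}(h_{m-1}-zh_m)\,e_m[Z]=p_1(b).$$
Put
$$u=\frac1{1-e_1z},\qquad v=\frac1{1-(e_1^2-2e_2)z^2},\qquad R=(h_1-zh_2)u=e_1+e_2zu.$$
Comparing degrees $1$ and $2$ in $b$ gives $Z_1=u\,p_1(b)$ and $Z_2=R\,e_2[Z_1]$. Since $p_2[Z_1]=v\,p_2(b)$, we obtain
$$Z_2=\tfrac12R\,(u^2-v)\,s_2(b)+\tfrac12R\,(u^2+v)\,s_{11}(b).$$

Let $n\ge5$, and let $N_\rho(x)$ be the coefficient of $s_\rho(y)$ in $\mathcal L_n$. The branching rule says that $s_\rho(z,b)=\sum z^{|\rho/\tau|}s_\tau(b)$, summed over horizontal strips $\rho/\tau$. Taking $\tau=\emptyset$ and $\tau=(1)$ gives $N_{(n)}=0$ and $N_{(n-1,1)}=e_1^{n-1}$. Taking $\tau=(2)$ and $\tau=(1,1)$ then gives
$$N_{(n-2,2)}=\tfrac12[z^{n-2}]R(u^2-v)-e_1^{n-1},$$
$$N_{(n-2,1,1)}=\tfrac12[z^{n-2}]R(u^2+v)-e_1^{n-1}.$$

The series $Ru^2$ has degree one in $e_2$, so only $Rv=e_1v+e_2zuv$ contributes to the coefficient of $e_2^2e_1^{n-5}z^{n-2}$. Put $q=\lfloor(n-1)/2\rfloor$.

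- The term $e_1v$ contributes $4\binom q2$ if $n$ is even, and $0$ if $n$ is odd.
- The term $e_2zuv$ contributes $-2\sum_{s=0}^{q-1}s=-2\binom q2$.

The total is $2(-1)^n\binom q2$, which gives the stated formula. Since $q\ge2$, one of the two Schur coefficients is negative. ∎

## 7. The comb basis conjecture

Draw a binary tree so that the left child of each node contains the least leaf below that node. A *comb* is such a tree, with internal nodes coloured by $[k]$, in which each node has a larger colour than its right child whenever that child is internal. The following is Conjecture 5.11 of [GD]. The case $k=2$ was proved in [GW1].

**Theorem 8.** *For $n\ge2$, the maximal chains associated with the combs on $[n]$ whose root colour is not $k$ form a basis of $\widetilde H^{n-2}(\Pi_n^k\setminus\{\hat0\})$.*

*Proof.* These chains span, by [GD, Proposition 5.9]. It remains to count them.

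Let $a_n$ be the number of all combs on $[n]$. By [GD, Corollary 5.5], $a_n=(-1)^{n-1}\sum_\nu\mu(\hat0,[n]^\nu)$. Put $A(z)=\sum_{n\ge1}a_nz^n/n!$. Let $U(z)$ be the exponential generating function of the combs that are a single leaf or have root colour different from $k$.

A comb with root colour $k$ consists of an arbitrary left comb containing the least leaf and a right comb counted by $U$. Hence $(A-U)'=A'U$. Since $U(0)=0$, we get $U=1-\exp(-A)$.

The poset $\Pi_n^k\cup\{\hat1\}$ is EL-shellable and graded of length $n$. So the required dimension is
$$(-1)^n\mu(\hat0,\hat1)=(-1)^{n-1}\sum_{\alpha\in\Pi_n^k}\mu(\hat0,\alpha)=\sum_{\pi}(-1)^{|\pi|-1}\prod_{B\in\pi}a_{|B|},$$
where $\pi$ runs over the set partitions of $[n]$. By the exponential formula, this equals $n![z^n](1-\exp(-A))=n![z^n]U$. The spanning set therefore has the size of a basis. ∎
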